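\documentclass[pra,twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\ud}{{\uparrow\downarrow}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Condensation temperature and magnetic boundary of trapped coherently coupled Bose gases beyond Hartree--Fock theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the condensation temperature $T_c$ of a coherently (Rabi) coupled Bose gas in a wide three-dimensional harmonic trap through second order in the scattering lengths. Only the first-order Hartree--Fock shift was known. The new terms include the critical fluctuations and hold for arbitrary detuning and three independent scattering lengths. Their only nonperturbative input is the known critical point of the three-dimensional O(2) model. For a symmetric mixture at resonance the result applies whenever $(a/\lambda)^2\ll\hbar\Omega/k_BT\ll(\lambda/a)^2$, where $a$ is the scattering length, $\lambda$ the thermal wavelength and $\Omega$ the Rabi coupling. At weak coupling it reduces to an elementary formula. We also correct a sign in the first-order shift. Finally, we obtain a closed equation for the ferromagnetic--paramagnetic transition temperature, including its leading fluctuation correction, and find that the thermal cloud does not order magnetically in the above range.
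\end{abstract}

\maketitle

\section{Introduction}

A Bose gas with two hyperfine states coupled by a radio-frequency field is both a superfluid and a magnet~\cite{Abad,Recati}. When the interspecies repulsion dominates, the condensate has a ferromagnetic and a paramagnetic phase. The transition between them has been observed~\cite{Cominotti} and used to study false-vacuum decay~\cite{Zenesini}. Since these experiments take place in traps and at nonzero temperature, one needs to know where the gas condenses and where it becomes magnetized.

The condensation temperature of the uniform coupled gas was studied in a Gaussian approximation in Ref.~\cite{Rakhimov}. The work closest to ours is that of Sunilkumar \emph{et al.}~\cite{Source}. They treated a trapped symmetric mixture at resonance and derived the shift of $T_c$ to first order in the interactions from Hartree--Fock (HF) theory, extending the single-component result of Ref.~\cite{Giorgini}. They located the magnetic transition numerically and left its analytical description open, together with the onset of ferromagnetism in the thermal cloud. Fluctuations have been included in simulations of the uniform two-dimensional gas~\cite{Roy}, in the zero-temperature equation of state~\cite{Lavoine}, and in the magnetic instability of mixtures without Rabi coupling~\cite{Ota}.

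HF theory cannot give the next order of $T_c$. Close to the transition, long-wavelength fluctuations form a strongly coupled classical field~\cite{Baym}. Arnold and Tom\'a\v{s}ik~\cite{AT} showed, for a single trapped component, that these fluctuations enter at second order through the critical chemical potential. They also showed that this is the last order fixed by the scattering length alone. A positive second-order shift beyond mean-field theory has been measured~\cite{Smith}. In a coupled gas there is in addition a gapped branch, which is thermally populated, mixes with the critical branch, and exchanges pairs of atoms with it.

In this work, we extend the method of Ref.~\cite{AT} to the coupled gas and obtain the complete second-order $T_c$, Eqs.~(\ref{mu2}) and (\ref{F0})--(\ref{Tc}). Equation~(\ref{weak}) is its weak-coupling form. We then derive the magnetic transition temperature, Eqs.~(\ref{yF}) and (\ref{TF}). We use thermal perturbation theory and effective field theory throughout. Remainders are estimated by power counting, as is customary, and are quoted up to logarithms.

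The paper is arranged as follows. Section~\ref{model} introduces the dressed states and the number equation. Section~\ref{second} derives the second-order $T_c$, and Sec.~\ref{symm} applies it to the symmetric mixture. Section~\ref{magnetic} treats the magnetic transition, and Sec.~\ref{concl} concludes. The integrals are evaluated in the appendices.

\section{Coherently coupled gas in a harmonic trap}
\label{model}

\subsection{Dressed states}

The single-particle Hamiltonian is
\begin{equation}
h=-\frac{\hbar^2\nabla^2}{2m}+V(\mathbf r)-\hbar\Omega\sigma_x-\hbar\Omega_z\sigma_z ,
\end{equation}
where $V$ is a harmonic trap of geometric mean frequency $\bar\omega$ and $\Omega_z$ is a detuning. The contact interactions have scattering lengths $a_{\uparrow\uparrow},a_{\downarrow\downarrow}>0$ and $a_\ud\ge0$, whose ratios are held fixed.

Let $e^s_\nu$, with $s=\uparrow,\downarrow$ and $\nu=\mp$, be the real spin eigenvectors of $h$. We measure energies from the bottom of the lower branch, in units of $k_BT=1/\beta$. The branches then start at $\delta_-=0$ and $\delta_+=\delta$, where
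\begin{equation}
\delta=2\beta\hbar\sqrt{\Omega^2+\Omega_z^2},\qquad z=e^{-\delta}.
\end{equation}
With $\lambda=(2\pi\hbar^2\beta/m)^{1/2}$, the interaction in the dressed basis reads
\begin{align}
\beta H_{\rm int}&=\lambda^3\sum_{\kappa\nu\sigma\tau}\alpha_{\kappa\nu,\sigma\tau}\int d^3r\,
\psi_\kappa^\dagger\psi_\nu^\dagger\psi_\tau\psi_\sigma,\nonumber\\
\alpha_{\kappa\nu,\sigma\tau}&=\sum_{ss'}\frac{a_{ss'}}{4\lambda}
(e^s_\kappa e^{s'}_\nu+e^s_\nu e^{s'}_\kappa)(e^s_\sigma e^{s'}_\tau+e^s_\tau e^{s'}_\sigma).
\label{tensor}
\end{align}
We write $\alpha_0=\alpha_{--,--}$, and $O(\alpha^n)$ for terms of $n$th order in these couplings. The Bose functions are $g_s(x)=\sum_{l\ge1}x^l/l^s$, and $\zeta_s=g_s(1)$ denotes the Riemann zeta function.

\subsection{Number equation}

We take the wide-trap limit first, so that the local-density approximation applies and finite-size corrections are absent. Let $v=\beta V(\mathbf r)$, and let $p(v)=\beta\lambda^3P$ be the pressure of the uniform gas at chemical potential $\mu-V$. The density is $-\lambda^{-3}dp/dv$. Integrating it over the trap, and then by parts, gives
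\begin{equation}
N=\Big(\frac{k_BT}{\hbar\bar\omega}\Big)^3\av{p},\quad
\av{f}\equiv\frac1{\sqrt\pi}\int_0^\infty\frac{dv}{\sqrt v}\,f(v).
\label{number}
\end{equation}
Note that $\av{e^{-nv}}=n^{-1/2}$. Condensation starts at the trap center, when $\mu$ reaches the critical value $\mu_c(T)$ of the uniform gas. For the ideal gas $\mu_c=0$ and $\av p=\zeta_3+g_3(z)$, which defines the ideal-gas temperature $T_0(\Omega)$ of Ref.~\cite{Source}.

\section{Second-order correction to $T_c$}
\label{second}

\subsection{Critical chemical potential}

We write $\beta\mu_c=\mu_1+\mu_2+O(\alpha^3)$. In terms of the branch densities $L_\nu(v)=g_{3/2}(e^{-v-\delta_\nu})$, the HF self-energy is
\begin{equation}
\Sigma_{\kappa\sigma}(v)=4\sum_\nu\alpha_{\kappa\nu,\sigma\nu}L_\nu(v).
\end{equation}
The lower branch is gapless to first order if
\begin{equation}
\mu_1=\Sigma_{--}(0).
\end{equation}
We use free propagators with fugacities $e^{-v-\delta_\nu}$ and treat $\beta\mu_c$ as part of the perturbation. To first order, it combines with the tadpoles into the insertion
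\begin{equation}
U(v)=\mu_1\mathbb I-\Sigma(v),\qquad U_{--}(0)=0 .
\end{equation}
This insertion changes the one-body density matrix, in units of $\lambda^{-3}$, by $U_{\kappa\sigma}\chi_{\kappa\sigma}$. The static response functions of the ideal gas are
\begin{equation}
\chi_{\nu\nu}=g_{1/2}(e^{-v-\delta_\nu}),\quad
\chi_{-+}=\chi_{+-}=\frac{L_--L_+}{\delta}.
\end{equation}

At the transition, only the zero Matsubara mode $\phi\propto\psi_-$ has a long correlation length. Eliminating all other modes leaves the O(2) theory~\cite{Baym,AT}
\begin{equation}
S_3=\int d^3x\Big[|\nabla\phi|^2+r|\phi|^2+\frac u6|\phi|^4\Big],
\label{O2}
\end{equation}
with $u=96\pi^2\alpha_0/\lambda$ to leading order. If $r$ is renormalized in the $\overline{\rm MS}$ scheme at the scale $u/3$, the critical point lies at~\cite{AM,AMT}
\begin{equation}
r_c=\mathcal Ru^2,\qquad \mathcal R=0.001920(2).
\end{equation}
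Because $r_c$ is already of second order, corrections to $u$, to the gradient term and to higher operators affect $\mu_c$ only at third order. It therefore suffices to calculate $r$ through second order.

The diagrams built from the lower branch alone give the single-component result~\cite{AT}, which we rederive in Appendix~\ref{match}:
\begin{align}
&4\zeta_{3/2}\alpha_0+32\pi\alpha_0^2\ln(c\alpha_0),\nonumber\\
&c=\pi\sqrt{32\pi}\,e^{1/2-2K-72\pi^2\mathcal R}=46.8(1).
\label{single}
\end{align}
Here
\begin{equation}
K=\frac1{4\pi}\int_0^1\frac{dx}x\Big[g_{1/2}(x)^2-\frac{\pi x}{1-x}\Big]=-0.63057
\end{equation}
is the constant $K_1$ of Ref.~\cite{AMT}.

The upper branch adds three kinds of second-order terms.
\begin{enumerate}
\item The change $U\chi$ of the density matrix feeds back into the tadpole. The only infrared-divergent response, $\chi_{--}(0)$, multiplies $U_{--}(0)=0$ and drops out.
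\item The off-diagonal element of $U$ repels the two branches and lowers the critical one by $U_{-+}^2/\delta$.
\item There are two-loop ``sunset'' diagrams with at least one upper-branch line.
\end{enumerate}
Each of these terms is infrared finite and can be evaluated with free propagators at $v=0$. Adding them to Eq.~(\ref{single}), we obtain
\begin{align}
\mu_2={}&32\pi\alpha_0^2\ln(c\alpha_0)
+4{\sum_{\kappa\sigma}}'\alpha_{-\kappa,-\sigma}U_{\kappa\sigma}(0)\chi_{\kappa\sigma}(0)\nonumber\\
&-\frac{U_{-+}(0)^2}{\delta}
-8{\sum_{\nu\sigma\tau}}'\alpha_{-\nu,\sigma\tau}^2\,\mathcal S(\delta_\sigma,\delta_\tau;\delta_\nu).
\label{mu2}
\end{align}
A prime omits the term in which all indices equal $-$. The sunset function, derived in Appendix~\ref{loops}, is
\begin{equation}
\mathcal S(\epsilon_1,\epsilon_2;\epsilon_3)=\sum_{k,l\ge1}\int_0^{\min(k,l)}\!\!\!dt\,
\frac{e^{-\epsilon_1(k-t)-\epsilon_2(l-t)-\epsilon_3t}}{(kl-t^2)^{3/2}} .
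\label{S}
\end{equation}
Here and in Eq.~(\ref{J}), endpoint singularities are taken as Hadamard finite parts.

\subsection{Pressure of the normal gas}

We next expand the pressure at the local chemical potential $\mu_1+\mu_2-v$. After Wick ordering, the perturbation consists of a constant, a quadratic part and a quartic part. The quadratic and quartic parts contribute separately at second order, so that $p=p_0+p_1+p_2$ with
\begin{align}
p_0={}&\sum_\nu g_{5/2}(e^{-v-\delta_\nu}),\nonumber\\
p_1={}&\mu_1\sum_\nu L_\nu-2\sum_{\kappa\nu}\alpha_{\kappa\nu,\kappa\nu}L_\kappa L_\nu,\nonumber\\
p_2={}&\mu_2\sum_\nu L_\nu+\frac12\sum_{\kappa\sigma}U_{\kappa\sigma}^2\chi_{\kappa\sigma}+p_{\rm bb}.
\label{p}
\end{align}
The term $p_{\rm bb}$ is the ``basketball'' diagram, in which four lines join two vertices. Its trap average is (Appendix~\ref{loops})
\begin{align}
\av{p_{\rm bb}}&=2\sum_{\kappa\nu\sigma\tau}\alpha_{\kappa\nu,\sigma\tau}^2\,
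J(\delta_\kappa,\delta_\nu;\delta_\sigma,\delta_\tau),\nonumber\\
J(\epsilon_1,\epsilon_2;\epsilon_3,\epsilon_4)&=\sum_{i,j\ge0}\sum_{k,l\ge1}
\int_0^1ds\,\frac{e^{-\sum_b\epsilon_bt_b}}{\sqrt n\,D^{3/2}},
\label{J}
\end{align}
where
\begin{align}
(t_1,t_2,t_3,t_4)&=(i+s,\,j+s,\,k-s,\,l-s),\nonumber\\
n&=i+j+k+l,\nonumber\\
D&=t_1t_2(t_3+t_4)+t_3t_4(t_1+t_2).
\end{align}
As $v\to0$, $\chi_{--}$ grows as $v^{-1/2}$ while $U_{--}$ vanishes as $v^{1/2}$. All terms of Eq.~(\ref{p}) are therefore bounded, and they can be averaged one by one.

\subsection{Critical temperature}

Let $F_k=\av{p_k}$, and define
\begin{equation}
W(x,x')=\sum_{i,j\ge1}\frac{x^ix'^j}{(ij)^{3/2}(i+j)^{1/2}} .
\end{equation}
Then
\begin{align}
F_0={}&\zeta_3+g_3(z),\label{F0}\\
F_1={}&\mu_1[\zeta_2+g_2(z)]-2\sum_{\kappa\nu}\alpha_{\kappa\nu,\kappa\nu}
W(e^{-\delta_\kappa},e^{-\delta_\nu}),\label{F1}\\
F_2={}&\mu_2[\zeta_2+g_2(z)]+\frac12\sum_{\kappa\sigma}\av{U_{\kappa\sigma}^2\chi_{\kappa\sigma}}
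+\av{p_{\rm bb}}.\label{F2}
\end{align}
The critical temperature solves $N=(k_BT/\hbar\bar\omega)^3(F_0+F_1+F_2)$. We expand this equation in $\ln(T/T_0)=\theta_1+\theta_2$, using $\alpha\propto T^{1/2}$ and $\delta\propto T^{-1}$. The first two derivatives of $T^3F_0$ with respect to $\ln T$ are $T^3Q$ and $T^3Q'$, where
\begin{align}
Q&=3F_0+\delta g_2(z),\nonumber\\
Q'&=9F_0+5\delta g_2(z)+\delta^2g_1(z).
\end{align}
Solving order by order gives our main result,
\begin{align}
\frac{T_c}{T_0}&=1+\theta_1+\theta_2+\frac{\theta_1^2}2+O(\alpha^3),\qquad
\theta_1=-\frac{F_1}{Q},\nonumber\\
\theta_2&=-\frac1Q\Big[F_2+\theta_1\Big(\frac72-\delta\frac{\partial}{\partial\delta}\Big)F_1+\frac{Q'}2\theta_1^2\Big].
\label{Tc}
\end{align}
All couplings and $\delta$ are evaluated at $T_0(\Omega)$. In particular, critical fluctuations raise $T_c/T_0$ by the nonanalytic term $32\pi[\zeta_2+g_2(z)]Q^{-1}\alpha_0^2\ln(1/\alpha_0)$, which no HF calculation contains.

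\subsection{Accuracy of the expansion}
\label{accuracy}

For static modes with a gap $\epsilon k_BT\ll k_BT$, each additional loop costs a factor $\alpha/\sqrt\epsilon$. The most singular $n$th-order term of $p$ at small $v$ is thus of size $v^{3/2}(\alpha/\sqrt v)^n$. For $v\gg\alpha^2$, the omitted terms with $n\ge3$ are at most $O(\alpha^3)$.

For $v\lesssim\alpha^2$ the loop expansion fails. By dimensional analysis of Eq.~(\ref{O2}), however, the whole singular part of $p$ is $(u\lambda)^3$ times a function of $(r-r_c)/u^2$, and is therefore $O(\alpha^3)$ in this region. The same holds for the singular parts of $p_0$, $p_1$ and $p_2$. Hence Eq.~(\ref{p}) is accurate to $O(\alpha^3)$ for all $v\ge0$, and so is Eq.~(\ref{Tc}) at fixed $\delta$. The effective range of the interaction first enters at this order~\cite{AT}.

\section{Symmetric mixture at resonance}
\label{symm}

We now take $\Omega_z=0$ and $a_{\uparrow\uparrow}=a_{\downarrow\downarrow}=a$, the case of Ref.~\cite{Source}. Let $\alpha=a/\lambda$ and $\alpha_\ud=a_\ud/\lambda$. The nonzero couplings in Eq.~(\ref{tensor}) are, up to index symmetry,
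\begin{align}
\alpha_{--,--}=\alpha_{++,++}&=\alpha_0=(\alpha+\alpha_\ud)/2,\nonumber\\
\alpha_{--,++}&=\alpha_s=(\alpha-\alpha_\ud)/2,\nonumber\\
\alpha_{-+,-+}&=\alpha/2 .
\end{align}
With $\ell=g_{3/2}(z)$, we find $\mu_1=4\alpha_0\zeta_{3/2}+2\alpha\ell$ and $U_{-+}=0$, while
\begin{equation}
U_{\mp\mp}=4\alpha_0(\zeta_{3/2}-L_\mp)+2\alpha(\ell-L_\pm).
\end{equation}
Equations~(\ref{mu2}) and (\ref{J}) become
\begin{align}
\mu_2={}&32\pi\alpha_0^2\ln(c\alpha_0)+4\alpha\alpha_\ud(\zeta_{3/2}-\ell)g_{1/2}(z)\nonumber\\
&-8\alpha_s^2\mathcal S(\delta,\delta;0)-4\alpha^2\mathcal S(\delta,0;\delta),\label{mu2s}\\
\av{p_{\rm bb}}={}&2\alpha_0^2[J(0,0;0,0)+J(\delta,\delta;\delta,\delta)]\nonumber\\
&+2\alpha^2J(0,\delta;0,\delta)+4\alpha_s^2J(0,0;\delta,\delta).\label{bbs}
\end{align}

For small $\delta$ the insertion $U_{++}(0)=2\alpha_\ud(\zeta_{3/2}-\ell)$ is $O(\alpha\sqrt\delta)$. Both insertions and loops of the upper branch then cost $\alpha/\sqrt\delta$. For large $\delta$, each further virtual pair in the upper branch costs $\alpha\sqrt\delta$. The remainder in Eq.~(\ref{Tc}) is therefore $O[\alpha^3(\delta^{-1/2}+\delta)]$, and the expansion holds throughout
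\begin{equation}
\alpha^2\ll\delta\ll\alpha^{-2}.
\label{range}
\end{equation}
This includes the regime $\delta\sim\alpha$, where $\hbar\Omega$ is comparable to the mean-field energy.

\subsection{First-order shift}

Equation~(\ref{F1}) can be written as $F_1=(2\alpha+\alpha_\ud)A+\alpha_\ud B$. The coefficient $A$ coincides with that of Ref.~\cite{Source}, and
\begin{equation}
B=(\zeta_{3/2}-\ell)[\zeta_2+g_2(z)]
-\sum_{l,j\ge1}\frac{(1-z^l)(1-z^j)}{l^{1/2}j^{3/2}(l+j)^{3/2}} .
\end{equation}
In Ref.~\cite{Source} the double sum appears with a plus sign. The minus sign also follows from the integral $\mathcal I_2$ defined there, and it is needed to recover the single-component shift~\cite{Giorgini} as $\delta\to\infty$. For $a_\ud=1.6a$, the plus sign overestimates that limit by $24\%$. At weak coupling the difference is only $O(\alpha\delta^{3/2})$.

\subsection{Strong coupling}

The limiting forms involve four constants. With $L=L_-(v)$, they are
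\begin{align}
W_0&=W(1,1)=2.4169,\nonumber\\
Y&=\av{(\zeta_{3/2}-L)\,g_{1/2}(e^{-v})}=4.108,\nonumber\\
X&=\av{(\zeta_{3/2}-L)^2g_{1/2}(e^{-v})}=4.76,\nonumber\\
Z&=\tfrac14J(0,0;0,0)\simeq2.2 .
\label{const}
\end{align}
The constants $X$ and $Y$ are one-dimensional integrals of Bose functions. The values of $W_0$ and $Z$ follow from the sums evaluated in Ref.~\cite{AT}.

For $\delta\gg1$ the upper branch is empty and contributes only through virtual pairs. The endpoints of the integrals in Eqs.~(\ref{S}) and (\ref{J}) dominate, with
\[
\text{f.p.}\int_0^\infty dx\,(2x)^{-3/2}e^{-2\delta x}=-\sqrt{\pi\delta}.
\]
Hence $\mathcal S(\delta,\delta;0)\to-\zeta_{3/2}\sqrt{\pi\delta}$ and $J(0,0;\delta,\delta)\to-W_0\sqrt{\pi\delta}$. Both terms are reproduced by one replacement in $F_1$, namely $\alpha_0\to\alpha_0+2\alpha_s^2\sqrt{\pi\delta}$. The gas thus acts as a single component with
\begin{equation}
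a_{\rm eff}=\frac{a+a_\ud}2+\frac{(a-a_\ud)^2}{2}\sqrt{\frac{m\Omega}{\hbar}} .
\end{equation}
This is the second Born approximation for two dressed atoms~\cite{Lavoine}, which checks the relative weight of the two diagrams.

The remaining terms give
\begin{align}
\frac{T_c}{T_0}&=1+c_1\alpha_0+\Big[C-\frac{32\pi\zeta_2}{3\zeta_3}\ln(c\alpha_0)\Big]\alpha_0^2,\nonumber\\
C&=\frac52c_1^2-\frac{8(X+Z)}{3\zeta_3},\qquad c_1=-3.426 .
\end{align}
Dropping $Z$ and the logarithm yields the known HF coefficient $18.8$~\cite{Briscese}.

A reader comparing with Ref.~\cite{AT} will find that the constant $C_2\simeq21.4$ given there exceeds $C$ by $4\zeta_{3/2}^2/(3\zeta_3)=7.57$. The reason is the point of expansion. The number equation contains $f(\beta\mu-\mu_1)$ with $f(x)=x^2[\frac34-\frac12\ln(-x)]$, and this vanishes at $\beta\mu=\mu_1$. Reference~\cite{AT} expands in the interaction at fixed $\mu$. The second-order Taylor polynomial of $f$ in $\mu_1$ equals $-\mu_1^2/4$ at that point, which is exactly the difference. This term is cancelled by the higher Taylor terms, all of which are $O(\alpha^2)$ there.

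\subsection{Weak coupling}

For $\alpha^2\ll\delta\ll1$, let $\bar\alpha=\alpha+\alpha_\ud/2$. Appendix~\ref{small} gives
\begin{align}
F_0\simeq{}&2\zeta_3-\zeta_2\delta+\delta^2(\tfrac34-\tfrac12\ln\delta),\nonumber\\
F_1\simeq{}&4\bar\alpha(2\zeta_2\zeta_{3/2}-W_0-Y\delta)
-4\zeta_2\alpha(2\sqrt{\pi\delta}+\zeta_{1/2}\delta),\nonumber\\
F_2\simeq{}&2\zeta_2\mu_2+16X\bar\alpha^2+8Z(2\alpha^2+\alpha_\ud^2),\nonumber\\
\mu_2\simeq{}&8\pi\big[4\alpha_0^2\ln(c\alpha_0)+\alpha\alpha_\ud\nonumber\\
&\qquad+(\alpha^2+2\alpha_s^2)\ln(\delta e^{-4K}/2)\big].
\label{Fsmall}
\end{align}
At the lower edge $\delta\sim\alpha^2$, the logarithms in $\mu_2$ add up to $(32\pi\alpha^2+16\pi\alpha_\ud^2)\ln\alpha$. This is the logarithm produced by the two sunset diagrams of an uncoupled mixture, as it should be.

We now evaluate $\alpha$ and $\delta$ at $k_BT_*=\hbar\bar\omega(N/2\zeta_3)^{1/3}$, the critical temperature of the ideal uncoupled mixture. Counting $\delta$ as $O(\alpha)$ and solving the number equation gives
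\begin{widetext}
\begin{align}
\frac{T_c}{T_*}={}&1+0.228\,\delta-3.426\,\bar\alpha+3.234\,\alpha\sqrt\delta
+(0.0693\ln\delta-0.0520)\,\delta^2-(0.457\,\bar\alpha+1.332\,\alpha)\,\delta\nonumber\\
&+18.8\,\bar\alpha^2-2.5\,(2\alpha^2+\alpha_\ud^2)
-11.46\big[4\alpha_0^2\ln(46.8\,\alpha_0)+\alpha\alpha_\ud+(\alpha^2+2\alpha_s^2)\ln(6.23\,\delta)\big]
+O(\alpha^{5/2}).
\label{weak}
\end{align}
\end{widetext}
The second line lies beyond the first-order theory. For $a_\ud=1.6a$, $\alpha=0.01$ and $\delta=0.1$ it amounts to $+0.8\%$, compared with $-5.4\%$ from the terms linear in the scattering lengths. The term $\alpha\sqrt\delta$ shows that at weak coupling the interactions steepen the rise of $T_c$ with $\Omega$.

\section{Magnetic phases}
\label{magnetic}

We stay with the symmetric mixture and assume $a_\ud>a$, so that
\begin{equation}
\rho=-\frac{\alpha_s}{\alpha_0}=\frac{a_\ud-a}{a_\ud+a}\in(0,1).
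\end{equation}
The magnetization is $s_z=\psi_-^\dagger\psi_++{\rm H.c.}$, and the $\mathbb Z_2$ symmetry acts as $\psi_+\to-\psi_+$.

\subsection{Thermal cloud}

In the normal phase, the upper branch is gapped and weakly coupled throughout the range (\ref{range}). Interactions change its gap by a relative amount of at most $O(\alpha/\sqrt\delta)$. The static susceptibility of $s_z$ is proportional to $2\chi_{-+}=2(L_--L_+)/\delta$, with small corrections. It stays finite even at $v=0$.

The thermal cloud therefore has no ferromagnetic instability, and the gas first condenses into the paramagnetic phase. In a dilute gas, Stoner order of the kind discussed in Ref.~\cite{Radic} could occur only for $\delta\lesssim\alpha^2$.

\subsection{Magnetic boundary of the uniform gas}

For $\alpha^2\ll\delta\ll1$ we keep the zero Matsubara modes $\phi_\mp=\lambda^{3/2}\psi_\mp$ of both branches. The other modes shift the two branches equally, by $4\bar\alpha\zeta_{3/2}$. They change the remaining parameters only by relative amounts $O(\alpha)$. With $y=\beta\mu-4\bar\alpha\zeta_{3/2}$, the potential in units of $k_BT/\lambda^3$ is
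\begin{align}
\mathcal U_0={}&-y|\phi_-|^2+(\delta-y)|\phi_+|^2\nonumber\\
&+\alpha_0(|\phi_-|^2+|\phi_+|^2)^2+\alpha_s(\phi_-^*\phi_++{\rm c.c.})^2 .
\end{align}
Consider a real background with $\phi_-^2=\xi$ and $\phi_+^2=\eta$. Gaussian integration over the real and imaginary fluctuations adds
\begin{equation}
\mathcal U_1=-\frac{2\sqrt\pi}3\,{\rm Tr}\big(M_R^{3/2}+M_I^{3/2}\big).
\label{U1}
\end{equation}
Writing $\gamma=2\alpha_0(1-2\rho)$, the matrix elements are
\begin{align}
(M_R)_{--}&=-y+6\alpha_0\xi+\gamma\eta,\nonumber\\
(M_R)_{++}&=\delta-y+\gamma\xi+6\alpha_0\eta,\nonumber\\
(M_I)_{\nu\nu}&=\delta_\nu-y+2\alpha_0(\xi+\eta),\nonumber\\
(M_R)_{-+}&=2\gamma\sqrt{\xi\eta},\qquad (M_I)_{-+}=4\alpha_s\sqrt{\xi\eta}.
\end{align}

At the paramagnetic minimum of $\mathcal U_0$ one has $\xi=y/2\alpha_0$ and $\eta=0$. The four eigenvalues there are $2y$, $\delta-2\rho y$, $0$ and $\delta$. The spin mode thus softens at $y_0=\delta/2\rho$, which is the usual mean-field criterion~\cite{Abad}. The transition is continuous, because eliminating $\xi$ leaves the positive quartic term $4\alpha_0\rho(1-\rho)\eta^2$.

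To find the one-loop shift, we differentiate Eq.~(\ref{U1}) at this point. The two zero eigenvalues do not contribute. The other two shift through their diagonal elements and through level repulsion, which gives
\begin{align}
\partial_\xi\mathcal U_1&=-\sqrt\pi\alpha_0\big[6\sqrt{2y_0}+2\sqrt\delta\big],\nonumber\\
\partial_\eta\mathcal U_1&=-\sqrt\pi\alpha_0\big[(6-20\rho+16\rho^2)\sqrt{2y_0}
+(2+4\rho)\sqrt\delta\big].
\end{align}
On the boundary, $\mathcal U_0+\mathcal U_1$ is stationary in both $\xi$ and $\eta$ at $\eta=0$:
\begin{equation}
y=2\alpha_0\xi+\partial_\xi\mathcal U_1,\qquad
y-\delta=\gamma\xi+\partial_\eta\mathcal U_1 .
\end{equation}
Eliminating $\xi$, we obtain
\begin{equation}
y_F=\frac{\delta}{2\rho}+4\sqrt\pi\,\alpha_0\sqrt\delta
\Big(\frac{1-2\rho}{\sqrt\rho}-1\Big)+O(\alpha^2,\alpha\delta).
\label{yF}
\end{equation}
The Ising critical region has width $O(\alpha^2)$ in $y$ and lies within the remainder. At fixed $y$, thermal fluctuations favor the ferromagnet for $\rho>1/4$ and the paramagnet for $\rho<1/4$.

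\subsection{Transition temperature in the trap}

Magnetization first appears at the trap center, when $y=y_F$ there. The rest of the cloud is then a paramagnetic condensate surrounded by normal gas. Inserting their pressures into Eq.~(\ref{number}) gives (Appendix~\ref{magapp})
\begin{widetext}
\begin{align}
N\Big(\frac{\hbar\bar\omega}{k_BT_F}\Big)^3={}&\frac{4y_F^{5/2}}{15\sqrt\pi\,\alpha_0}+2\zeta_3+\zeta_2(2y_F-\delta)
+4\bar\alpha(2\zeta_2\zeta_{3/2}-W_0)
+y_F^2\Big(\frac34+\frac\pi{\sqrt2}-\frac12\ln y_F\Big)\nonumber\\
&+(y_F-\delta)^2\Big[\frac34-\ln(\sqrt{y_F}+\sqrt\delta)\Big]+y_F^{3/2}\delta^{1/2}
+O(\alpha^2,\alpha\delta,\delta^{5/2}),
\label{TF}
\end{align}
\end{widetext}
where $\alpha$ and $\delta$ are evaluated at the magnetic transition temperature $T_F$.

At fixed $0<T_F/T_*<1$, Eq.~(\ref{TF}) gives $\delta=O(\alpha^{2/5})$. In the dilute limit it therefore describes the boundary at every such temperature. Its first two terms give $\Omega\simeq\Omega_{\rm cr}[1-(T_F/T_*)^3]^{2/5}$, where $\Omega_{\rm cr}$ is the zero-temperature Thomas--Fermi threshold.

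Close to $T_c$, for $\alpha^2\ll\delta\ll\alpha^{2/3}$, the term linear in $y_F$ dominates the difference between Eqs.~(\ref{TF}) and (\ref{Fsmall}). The paramagnetic window then opens linearly with the coupling:
\begin{equation}
k_B(T_c-T_F)\simeq\frac{\zeta_2}{3\zeta_3}\,\frac{a_\ud+a}{a_\ud-a}\,\hbar\Omega .
\end{equation}

\section{Conclusions}
\label{concl}

We have obtained the condensation temperature of a trapped coherently coupled Bose gas through second order in the scattering lengths, for arbitrary detuning and with critical fluctuations included. This completes the expansion as far as the scattering lengths determine it. For the symmetric mixture, the result interpolates between a weakly coupled two-component gas and a single dressed component.

We have also derived the magnetic boundary with its leading fluctuation correction. Within the range of the expansion, ferromagnetism appears only inside the condensed phase. We have not treated the window $\hbar\Omega\lesssim(a/\lambda)^2k_BT$, where the two boundaries approach each other and both branches are critical. Its description requires nonperturbative results for a theory with two complex fields.

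\appendix

\section{Two-loop integrals}
\label{loops}

We measure imaginary time in units of $\hbar\beta$. For $0<s<1$, the free propagator at fugacity $e^{-\epsilon}$ is
\begin{equation}
G_\epsilon(s,\mathbf r)=\frac1{\lambda^3}\sum_{j\ge0}
\frac{e^{-\epsilon t-\pi r^2/\lambda^2t}}{t^{3/2}}\bigg|_{t=j+s},
\end{equation}
and a line running backwards is $G_\epsilon(1-s,\mathbf r)$. Wick's theorem applied to Eq.~(\ref{tensor}) gives the static sunset self-energy and the basketball pressure:
\begin{align}
\Sigma^{(2)}_{--}&=-8\lambda^6\sum\alpha_{-\nu,\sigma\tau}^2\int_{s,\mathbf r}
G_\sigma(s)G_\tau(s)G_\nu(1-s),\nonumber\\
p_{\rm bb}&=2\lambda^9\sum\alpha_{\kappa\nu,\sigma\tau}^2\nonumber\\
&\quad\times\int_{s,\mathbf r}G_\kappa(s)G_\nu(s)G_\sigma(1-s)G_\tau(1-s).
\end{align}
Here $G_\nu$ has $\epsilon=v+\delta_\nu$, and the spatial integrals are Gaussian.

For four lines, the spatial integral gives $\lambda^{-9}D^{-3/2}$. The dependence on $v$ is $e^{-nv}$, whose average is $n^{-1/2}$. This proves Eq.~(\ref{J}).

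For three lines it gives $\lambda^{-6}[(t_1+t_3)(t_2+t_3)-t_3^2]^{-3/2}$. The sums $k=t_1+t_3$ and $l=t_2+t_3$ are integers. At fixed $k$ and $l$, the variable $t=t_3$ covers $(0,\min(k,l))$ once. This proves Eq.~(\ref{S}).

Both integrands diverge as the power $-3/2$ where two parallel lines have vanishing duration. This is the two-body loop in vacuum. The counterterm that converts the bare couplings into the scattering lengths is independent of $\Omega$ and $\Omega_z$. It subtracts exactly this power and leaves the finite part.

When $\epsilon_1+\epsilon_2=\epsilon_3+\epsilon_4$, the exponential in Eq.~(\ref{J}) does not depend on $s$. Put $R=t_1t_2-t_3t_4$. Then $dR/ds=n$ and $dD/ds=-2R$, while
\[
\Pi\equiv nD+R^2=(t_1+t_3)(t_1+t_4)(t_2+t_3)(t_2+t_4)
\]
is independent of $s$. Hence $D^{-3/2}$ is the derivative of $R/(\Pi\sqrt D)$, and the sum telescopes to the points where exactly one $t_b$ vanishes:
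\begin{align}
J&=Z_{12;3}+Z_{12;4}+Z_{34;1}+Z_{34;2},\nonumber\\
Z_{12;3}&=\sum_{i,j,k\ge1}\frac{e^{-i\epsilon_1-j\epsilon_2-k\epsilon_3}}{(i+k)(j+k)\sqrt{ijk(i+j+k)}} .
\end{align}
For a single branch this is the trap average of the Huang--Yang--Luttinger term~\cite{HYL,AT}.

\section{Matching to the O(2) theory}
\label{match}

For $\mathcal S(\delta,0;\delta)$ the exponential in Eq.~(\ref{S}) is $z^k$, and the integral is elementary. The terms with $k=l$ have zero finite part, and the others give
\begin{equation}
\mathcal S(\delta,0;\delta)=\sum_{i,j\ge1}\frac{2z^{i+j}+z^i(1-z^j)}{(i+j)\sqrt{ij}} .
\end{equation}
The first part equals $2\int_0^zg_{1/2}(x)^2dx/x$, which behaves as $8\pi K-2\pi\ln\delta$ for small $\delta$. The second part is a Riemann sum that tends to $-\int_0^1dx\,\ln x/\sqrt{x(1-x)}=2\pi\ln2$.

Now let all three $\epsilon_b$ be small. The part of the sunset in which every line is static is the three-dimensional integral with masses $M_b=\sqrt{4\pi\epsilon_b}/\lambda$. Its $\overline{\rm MS}$ value at the scale $\bar M$ is~\cite{Farakos}
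\begin{equation}
\frac1{16\pi^2}\Big[\ln\frac{\bar M}{M_1+M_2+M_3}+\frac12\Big].
\label{3d}
\end{equation}
The remaining part has at most one static line and is continuous at $\epsilon_b=0$. Fixing its value from the case above yields
\begin{equation}
\mathcal S=8\pi K-4\pi\ln\frac{\sqrt{\epsilon_1}+\sqrt{\epsilon_2}+\sqrt{\epsilon_3}}{\sqrt8}+O(\sqrt\epsilon).
\label{Ssmall}
\end{equation}

We match the static inverse propagator of a single branch to that of Eq.~(\ref{O2}), using the $\epsilon_b$ as infrared regulators. The static tadpoles are the same on both sides. The sunset of Eq.~(\ref{O2}) is $-2u^2/9$ times Eq.~(\ref{3d}). Thus
\begin{align}
-\beta\mu+4\zeta_{3/2}\alpha_0-8\alpha_0^2\mathcal S
={}&\frac{\lambda^2r}{4\pi}\nonumber\\
&-32\pi\alpha_0^2\Big[\ln\frac{\bar M}{\sum_bM_b}+\frac12\Big].
\end{align}
By Eq.~(\ref{Ssmall}) the regulators cancel. Setting $r=\mathcal Ru^2$ and $\bar M=u/3$ gives Eq.~(\ref{single}).

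\section{Weak-coupling expansion}
\label{small}

We use the standard expansions
\begin{align}
\ell&=\zeta_{3/2}-2\sqrt{\pi\delta}-\zeta_{1/2}\delta+O(\delta^2),\nonumber\\
g_2(z)&=\zeta_2+\delta(\ln\delta-1)+O(\delta^2).
\end{align}
Since $W(1,z)=\av{L_-L_+}$, we have
\begin{align}
\partial_\delta W(1,z)&=-\zeta_{3/2}g_1(z)+\av{(\zeta_{3/2}-L_-)\chi_{++}}\nonumber\\
&=\zeta_{3/2}\ln\delta+Y+O(\sqrt\delta).
\end{align}
The same steps give twice this value for $\partial_\delta W(z,z)$. When these are integrated and inserted in Eq.~(\ref{F1}), the terms $\delta\ln\delta$ cancel and $F_1$ takes the form (\ref{Fsmall}).

At second order, $U_{\mp\mp}\to4\bar\alpha(\zeta_{3/2}-L)$, every $J$ tends to $4Z$, and $(\zeta_{3/2}-\ell)g_{1/2}(z)\to2\pi$. By Eq.~(\ref{Ssmall}), both sunsets in Eq.~(\ref{mu2s}) tend to $8\pi K-2\pi\ln(\delta/2)$. These limits give $F_2$ and $\mu_2$ with errors $O(\alpha^2\sqrt\delta)$.

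\section{Atom number at the magnetic transition}
\label{magapp}

Let $y=y_F$, and let $w=y-v$ be its local value. The pressure is the sum of a part analytic in $w$ and $\delta$, which comes from the nonstatic modes, and the pressure of the static theory. We collect the terms by their order in $\alpha$.

The condensate contributes $w^2/4\alpha_0$ for $w>0$. Its average is the first term of Eq.~(\ref{TF}).

For $w<0$, the term of first order in the couplings is
\[
4\bar\alpha\zeta_{3/2}^2-2\alpha_0\sum_\nu(\zeta_{3/2}-L_\nu)^2-2\alpha\prod_\nu(\zeta_{3/2}-L_\nu),
\]
with $L_\nu=g_{3/2}(e^{w-\delta_\nu})$. For $w>0$ it equals the same constant $4\bar\alpha\zeta_{3/2}^2$, up to $O(\alpha\delta)$. Its derivatives in $w$ and $\delta$ are $O(\alpha)$. We may therefore set $y=\delta=0$, and its average is $4\bar\alpha(2\zeta_2\zeta_{3/2}-W_0)$.

The term of zeroth order is ${\rm Re}[g_{5/2}(e^w)+g_{5/2}(e^{w-\delta})]$ for $w<0$. For $w>0$, its nonanalytic part $\frac{4\sqrt\pi}3(\delta-w)_+^{3/2}$, with $x_+=\max(x,0)$, must be replaced by $-\mathcal U_1$. The average is therefore
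\begin{align}
&{\rm Re}[g_3(e^y)+g_3(e^{-b})]+\frac23\int_0^y\frac{dv}{\sqrt v}\big[(2w)^{3/2}\nonumber\\
&\qquad+(\delta-2\rho w)^{3/2}+\delta^{3/2}-2(b+v)_+^{3/2}\big],
\end{align}
where $b=\delta-y$. Inside the integral we may use $\delta=2\rho y$. The first three terms then give $\pi y^2/\sqrt2+\frac53\delta^{3/2}\sqrt y$. For the last term we use
\begin{align}
\int_0^y\frac{dv}{\sqrt v}(b+v)_+^{3/2}={}&\frac12\delta^{3/2}\sqrt y+\frac{3b}4\sqrt{y\delta}\nonumber\\
&+\frac{3b^2}4\ln\frac{\sqrt y+\sqrt\delta}{\sqrt{|b|}} .
\end{align}
Finally, ${\rm Re}\,g_3(e^x)=\zeta_3+\zeta_2x+x^2(\frac34-\frac12\ln|x|)+O(x^3)$. The terms in $\ln|b|$ cancel, and the sum of all contributions is Eq.~(\ref{TF}). The relative $O(\alpha)$ corrections to the condensate term and the remainder in Eq.~(\ref{yF}) lie within the error stated there.

\end{document}
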